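# A short proof of the Edgeworth expansion in the entropic central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov, Chistyakov and Götze expanded the relative entropy of a normalized sum of i.i.d. random variables in powers of $1/n$. Their remainder is $o((n\log n)^{-(s-2)/2})$ under a moment of real order $s\ge2$. We give a short, self-contained proof of the full theorem. It uses no fractional calculus and quotes no limit theorem or deviation estimate. The same proof gives this remainder in every dimension, which improves the known multidimensional result.

## 1. The theorem and its history

Let $X,X_1,X_2,\dots$ be i.i.d. random vectors in $\mathbb R^d$ with mean zero and identity covariance. Put $Z_n=(X_1+\dots+X_n)/\sqrt n$, and let $\varphi$ be the standard normal density. If $Z_n$ has a density $p_n$, set
$$D(Z_n)=\int p_n\log\frac{p_n}{\varphi},$$
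and otherwise set $D(Z_n)=\infty$. Suppose $\mathbb E|X|^s<\infty$ for a real $s\ge2$, and write
$$m=\lfloor s\rfloor,\qquad \Delta_n=(n\log n)^{-(s-2)/2}.$$

We first recall the Edgeworth corrections. For $z\in\mathbb C^d$, let $z\cdot x=\sum z_jx_j$, without complex conjugation. Let $\hat f(z)=\int e^{z\cdot x}f(dx)$ denote the Laplace transform of a function or measure. The polynomial $T(z)=\sum_{k=0}^m\mathbb E(z\cdot X)^k/k!$ satisfies, near $0$,
$$\log T(z)=\tfrac12 z\cdot z+\sum_{k\ge3}\kappa_k(z),\qquad |\kappa_k(z)|\le (K|z|)^k. \tag{1}$$
Here $\kappa_k$ is a homogeneous polynomial of degree $k$, and the bound, with a constant $K$, is Cauchy's estimate. Define polynomials $P_k$ by
$$F_z(h):=\exp\Big(\sum_{k\ge1}\kappa_{k+2}(z)h^k\Big)=\sum_{k\ge0}P_k(z)h^k. \tag{2}$$
Put $q_k=P_k(-\nabla)\varphi$ and $\varphi_m=\sum_{k=0}^{m-2}n^{-k/2}q_k$. Then $q_0=\varphi$ and
$$\hat\varphi_m(z)=e^{z\cdot z/2}\sum_{k=0}^{m-2}P_k(z)n^{-k/2}. \tag{3}$$
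Since $F_{-z}(h)=F_z(-h)$, the polynomial $q_k/\varphi$ has the parity of $k$.

These are the usual corrections. For $d=1$ and $k\le m$ we have $\kappa_k(z)=\gamma_kz^k/k!$, where $\gamma_k$ is the $k$th cumulant of $X$. So for $1\le k\le m-2$, with $H_j$ the Chebyshev–Hermite polynomials,
$$q_k=\varphi\sum_{l_1+2l_2+\dots+kl_k=k}H_{k+2(l_1+\dots+l_k)}\prod_{\nu=1}^k\frac1{l_\nu!}\Big(\frac{\gamma_{\nu+2}}{(\nu+2)!}\Big)^{l_\nu}.$$

**Theorem 1.** *Let $d\ge1$ and let $s\ge2$ be real. Suppose that $\mathbb E|X|^s<\infty$ and that $D(Z_{n_0})<\infty$ for some $n_0$. Then*
$$D(Z_n)=\sum_{j=1}^{\lfloor (s-2)/2\rfloor}\frac{c_j}{n^j}+o(\Delta_n),$$
*where*
$$c_j=\sum_{k=2}^{2j}\frac{(-1)^k}{k(k-1)}\sum_{\substack{\nu_1,\dots,\nu_k\ge1\\ \nu_1+\dots+\nu_k=2j}}\int\frac{q_{\nu_1}\cdots q_{\nu_k}}{\varphi^{k-1}}.$$

### Previous results

Barron [2] proved the case $s=2$, $d=1$. Bobkov [4] gave another proof for $s=2$, using Orlicz spaces. Artstein, Ball, Barthe and Naor [1] and Johnson and Barron [8] obtained the rate $O(1/n)$ under Poincaré-type inequalities.

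For $d=1$, Theorem 1 is the main theorem of Bobkov, Chistyakov and Götze [6, Theorem 1.1]. For $d\ge2$ they require $s$ to be an integer, and for $s\ge3$ their remainder is $o(n^{-(s-2)/2}(\log n)^{-(s-d)/2})$ [6, Theorem 6.1]. Their 2025 survey [7, §7] presents the same results and method. I know of no other proof of the full statement.

That proof imports two substantial theorems. One is a nonuniform local limit theorem for fractional moments, proved in the companion work [5] by Liouville fractional calculus. The other is the nonuniform Edgeworth expansion for distribution functions of Osipov and Petrov. The two are matched at the radius
$$\sqrt{(s-2)\log n+s\log\log n+\rho_n},$$
where $\rho_n\to\infty$ sufficiently slowly.

### What is new

1. **The proof.** An elementary inequality (Lemma 3) compares the entropy integrand with its expansion on the whole space, so there is no radius to tune. It needs only an unweighted uniform bound and a weighted $L^1$ bound on the error in the density. We derive both from one Fourier computation and a union bound. Neither imported theorem is used or reproved, and all real $s\ge2$ are treated together.

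2. **The multidimensional statement.** Theorem 1 allows noninteger $s$ when $d\ge2$, and it removes the factor $(\log n)^{(d-2)/2}$ from the remainder in [6]. In particular, under a fourth moment it gives $D(Z_n)=c_1/n+o(1/(n\log n))$ in every dimension. Under that assumption, [6, 7] obtain $O(1/n)$ only for $d\le4$.

Several devices below are classical. The splitting of a convolution power is due to Prokhorov [10]. Truncation and the expansion (2) are standard [3], and combining truncation with exponential tilting goes back at least to Nagaev [9]. The function $|v|\log(1+|v|)$ was used for entropic convergence in [4]. For integer $s\ge3$, a weighted $L^1$ expansion appears in [3, Theorem 19.5]. We prove everything we need from these methods.

**Conventions.** The integer $n$ is always sufficiently large. The positive constants $c,C$ may change from line to line, and depend only on $s$, $n_0$ and the law of $X$.

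## 2. From densities to entropy

Put $Y=X/\sqrt n$. All errors will be measured by
$$\eta=\eta_n=n\,\mathbb E\min(|Y|^s,|Y|^{m+1}).$$
Since $m+1>s$,
$$c\,n^{-(m-1)/2}\le\eta=o(n^{-(s-2)/2}). \tag{4}$$
Indeed, $n^{(m-1)/2}\eta\ge\mathbb E\min(|X|^s,|X|^{m+1})>0$, while dominated convergence gives
$$n^{(s-2)/2}\eta=\mathbb E\big[|X|^s\min(1,|Y|^{m+1-s})\big]\to0.$$
Set $L=\log(1/\eta)$. By (4), $L\to\infty$ and $\frac{s-2}2\log n\le L\le C\log n$.

The following proposition is proved in Sections 3 and 4.

**Proposition 2.** *Under the hypotheses of Theorem 1, $p_n=\varphi_m+w+r$, where $r\ge0$ and*
$$\sup|w|\le C\eta, \tag{5}$$
$$\int(1+|x|^s)\,|w|\le C\eta, \tag{6}$$
$$\int\big(1+|x|^s+\log(1+r)\big)\,r\le Ce^{-cn}. \tag{7}$$

To deduce the theorem, define
$$G(u)=(1+u)\log(1+u)-u\quad(u\ge-1),$$
$$G_m(u)=\sum_{k=2}^m\frac{(-1)^ku^k}{k(k-1)},\qquad \Psi(v)=|v|\log(1+|v|).$$
The polynomial $G_m$ is a partial sum of the Taylor series of $G$. The absolute values of the coefficients of that series sum to $1$. The function $\Psi$ is convex and increases with $|v|$. We have
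$$0\le G(v)\le2\Psi(v),\qquad \Psi(2v)\le4\Psi(v),\qquad \Psi(u+v)\le4\Psi(u)+4\Psi(v). \tag{8}$$
For the first bound, note that $G(v)\le v^2\le2\Psi(v)$ if $|v|\le1$, and $G(v)\le\Psi(v)$ if $v\ge0$. The second follows from $1+2|v|\le(1+|v|)^2$, and it implies the third.

**Lemma 3.** *If $u,v\in\mathbb R$, $u+v\ge-1$ and $0<\lambda\le\frac12$, then*
$$|G(u+v)-G_m(u)|\le12\big(\lambda^{-m}|u|^{m+1}+\lambda|v|+\Psi(v)\big).$$

*Proof.* If $|u|\le\lambda$, use the identity
$$G(u+v)=G(u)+v\log(1+u)+(1+u)\,G\Big(\frac v{1+u}\Big).$$
Here $|G(u)-G_m(u)|\le|u|^{m+1}$ and $|\log(1+u)|\le2\lambda$. By (8), the last term lies between $0$ and $3\Psi(2v)\le12\Psi(v)$.

If $|u|>\lambda$, then $|u|^k\le\lambda^{-m}|u|^{m+1}$ for $2\le k\le m$. So both $u^2$ and $|G_m(u)|$ are at most $\lambda^{-m}|u|^{m+1}$. By (8), $0\le G(u+v)\le8u^2+8\Psi(v)$, and the claim follows. ∎

**Proof of Theorem 1.** Take
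$$u=\frac{\varphi_m}\varphi-1,\qquad v=\frac{w+r}\varphi,\qquad\lambda=n^{-1/m}.$$
Then $D(Z_n)=\int G(u+v)\varphi$. Also $\int|u|^{m+1}\varphi\le Cn^{-(m+1)/2}$, because each $q_k/\varphi$ is a polynomial. Integrate Lemma 3 against $\varphi$ and use (6)–(8):
$$\Big|D(Z_n)-\int G_m(u)\varphi\Big|\le C\Big(n^{-\frac{m-1}2}+n^{-\frac1m}\eta+\int r\log\Big(1+\frac r\varphi\Big)+\int|w|\log\Big(1+\frac{|w|}\varphi\Big)\Big).$$
The first two terms on the right are $o(\Delta_n)$, by $m-1>s-2$ and (4). The third is exponentially small by (7), since $\log(1+r/\varphi)\le\log(1+r)+\log(1/\varphi)$.

For the fourth term, (5) gives
$$\log\Big(1+\frac{|w(x)|}{\varphi(x)}\Big)\le\log\big(1+C\eta e^{|x|^2/2}\big)\le
\begin{cases}Ce^{-L/2},&|x|^2\le L,\\ C|x|^2,&|x|^2>L.\end{cases}$$
In both cases this is at most $CL^{-(s-2)/2}(1+|x|^s)$. By (6), the fourth term is therefore at most $C\eta L^{-(s-2)/2}$. This is $o(\Delta_n)$ for $s>2$ because $L\ge\frac{s-2}2\log n$, and for $s=2$ because $\eta\to0$.

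It remains to expand the finite sum
$$\int G_m(u)\varphi=\sum_{k=2}^m\frac{(-1)^k}{k(k-1)}\sum_{1\le\nu_1,\dots,\nu_k\le m-2}n^{-(\nu_1+\dots+\nu_k)/2}\int\frac{q_{\nu_1}\cdots q_{\nu_k}}{\varphi^{k-1}}.$$
Group the terms by the total $\nu_1+\dots+\nu_k$. If the total is odd, the integrand is odd and the integral vanishes. Totals of at least $m-1$ contribute $O(n^{-(m-1)/2})=o(\Delta_n)$. The terms with total $2j\le m-2$ add up to $c_jn^{-j}$. Finally, $2j\le m-2$ is equivalent to $j\le\lfloor(s-2)/2\rfloor$. ∎

## 3. The Fourier computation

We treat two choices of a truncation level $R$ and a vector $\sigma\in\mathbb R^d$ together:
$$\text{(I)}\ \ R=\infty,\ \sigma=0;\qquad\qquad\text{(II)}\ \ R=\sqrt n,\ |\sigma|\le1.$$
For $t\in\mathbb R^d$, write $z=\sigma+it$ and
$$M(z)=\mathbb E\big[e^{z\cdot Y}\mathbf 1_{\{|X|\le R\}}\big].$$
We do not recenter or renormalize after truncating. All estimates below are uniform in $\sigma$. Note that $|\hat\varphi_m(z)|\le Ce^{-|t|^2/4}$ by (3).

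**Lemma 4.** *In both cases, with $\tau=\min(|t|,\sqrt n)$,*
$$|M(z)|\le\exp\frac{C-c\tau^2}n, \tag{9}$$
$$\int_{|t|\le\sqrt n}|M(z)^n-\hat\varphi_m(z)|\,dt\le C\eta. \tag{10}$$

*Proof of (9).* The characteristic function $\chi$ of $X$ equals $1-|t|^2/2+o(|t|^2)$ near $0$. Since $\chi^{n_0}$ is the Fourier transform of a probability density, $|\chi(t)|<1$ for $t\ne0$, and $\chi(t)\to0$ at infinity. Hence $|\chi(t)|\le1-c\min(|t|^2,1)$, that is,
$$|\mathbb Ee^{it\cdot Y}|\le1-c\tau^2/n.$$
This settles case (I).

In case (II), we have $|e^{\sigma\cdot y}\mathbf 1_{\{|y|\le1\}}-1-\sigma\cdot y|\le2|y|^2$ for all $y$. By $\mathbb EY=0$ and Cauchy–Schwarz,
$$|\mathbb E(\sigma\cdot Y)e^{it\cdot Y}|\le\mathbb E\big[|\sigma\cdot Y|\min(|t\cdot Y|,2)\big]\le2\tau/n.$$
Thus $|M(z)|\le1+(2d+2\tau-c\tau^2)/n$, which gives (9) with a smaller $c$.

*Proof of (10).* In both cases,
$$\Big|e^{z\cdot Y}\mathbf 1_{\{|X|\le R\}}-\sum_{k=0}^m\frac{(z\cdot Y)^k}{k!}\Big|\le C(1+|t|)^{m+1}\min(|Y|^s,|Y|^{m+1}).$$
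For $|Y|\le1$ this is Taylor's formula, since $|\operatorname{Re}(z\cdot Y)|\le1$. For $|Y|>1$, the first term has modulus at most $1$, and $|Y|^k\le|Y|^s$ for $k\le m$. Taking expectations,
$$n\,|M(z)-T(z/\sqrt n)|\le C\eta(1+|t|)^{m+1}.$$

Suppose first that $|t|\le L$. Uniformly in this range, the right side tends to $0$ and $T(z/\sqrt n)\to1$. So, by (1) and (2),
$$M(z)^n=T(z/\sqrt n)^n\Big(1+O\big(\eta(1+|t|)^{m+1}\big)\Big),\qquad T(z/\sqrt n)^n=e^{z\cdot z/2}F_z(n^{-1/2}).$$
On the complex disc $|h|\le h_0:=\frac12(1+K|z|)^{-3}$, (1) gives $|\kappa_{k+2}(z)h^k|\le2^{-k}$ for $k\ge1$. Hence $|F_z|\le e$ there, and Cauchy's estimate gives $|P_k(z)|\le eh_0^{-k}$. Since $L\le C\log n$, we have $n^{-1/2}\le h_0/2$. Using (4),
$$\sum_{k\ge m-1}|P_k(z)|n^{-k/2}\le2e\,(h_0\sqrt n)^{-(m-1)}\le C\eta(1+|t|)^{3m}.$$
Comparing with (3), we obtain
$$|M(z)^n-\hat\varphi_m(z)|\le C\eta(1+|t|)^{3m}e^{-|t|^2/2}\qquad(|t|\le L).$$
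The integral of this bound is $O(\eta)$.

For $L<|t|\le\sqrt n$, both $M(z)^n$ and $\hat\varphi_m(z)$ are $O(e^{-c|t|^2})$, by (9) and (3). This range contributes $O(e^{-cL^2})=O(\eta)$. ∎

## 4. Proof of Proposition 2

**Step 1: splitting the convolution.** Let $\mu$ be the law of $X$, and let $\mu_R$ be its restriction to $\{|x|\le R\}$. By hypothesis $\mu^{*n_0}$ has a density $p$, although $\mu$ itself may be singular.

Fix $R_0<\infty$ with $\mu_{R_0}\ne0$. The measure $\mu_{R_0}^{*n_0}\le\mu^{*n_0}$ has a compactly supported density $g_0$. Put
$$g=\tfrac12\min(g_0,1),\qquad a=g*g,\qquad N=2n_0.$$
Then $a$ is continuous and compactly supported, with mass $\alpha\in(0,1)$. For every $R\ge R_0$, the measure $b_R=\mu_R^{*N}-a$ is nonnegative.

Write $n=JN+\ell$ with $N\le\ell<2N$, and split
$$\mu_R^{*n}=\mu_R^{*\ell}*\big((a+b_R)^{*J}-b_R^{*J}\big)+\mu_R^{*\ell}*b_R^{*J}.$$
Both summands are nonnegative, and both are absolutely continuous because $\ell\ge n_0$. Let $f_R$ and $r_R$ be the densities of their images under $x\mapsto x/\sqrt n$. The first summand has $a$ as a convolution factor, so $f_R$ is continuous. Moreover, $p_n=f_\infty+r_\infty$ and $0\le r_R\le r_\infty$. We set
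$$w=f_\infty-\varphi_m,\qquad r=r_\infty.$$

**Step 2: Fourier inversion and (5).** In case (I) or (II), put $A(z)=\hat a(z/\sqrt n)$ and $B(z)=\hat b_R(z/\sqrt n)$. Then
$$M^N-B=A,\qquad\hat f_R=M^\ell(M^{NJ}-B^J).$$
By nonnegativity of $b_R$ and by (9),
$$|B(z)|\le B(\sigma)=M(\sigma)^N-A(\sigma)\le1-\alpha+o(1).$$
Together with (9), this gives a constant $\beta<1$ such that $|B(z)|\le\beta$ for all $t$, and $|M(z)|\le\beta$ for $|t|>\sqrt n$. Consequently
$$|\hat f_R-M^n|\le C\beta^J\quad(|t|\le\sqrt n),\qquad\quad|\hat f_R|\le J\beta^{J-1}|A|\quad(|t|>\sqrt n).$$
The second bound uses $|x^J-y^J|\le J|x-y|\max(|x|,|y|)^{J-1}$. Since $\hat a=\hat g^2$, Plancherel's theorem gives
$$\int|A(\sigma+it)|\,dt=(2\pi)^dn^{d/2}\int e^{2\sigma\cdot x/\sqrt n}g(x)^2\,dx\le Cn^{d/2}.$$
Now $J\ge cn$, and $\hat\varphi_m$ has Gaussian decay. These estimates, with (10) and (4), yield
$$\int_{\mathbb R^d}|\hat f_R(\sigma+it)-\hat\varphi_m(\sigma+it)|\,dt\le C\eta+Ce^{-cn}\le C\eta.$$
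By Fourier inversion, $e^{\sigma\cdot x}|f_R(x)-\varphi_m(x)|\le C\eta$ for all $x$. In case (I) this is (5). In case (II), taking the supremum over $|\sigma|\le1$ gives
$$|f_{\sqrt n}(x)-\varphi_m(x)|\le C\eta\,e^{-|x|}. \tag{11}$$

**Step 3: the exponentially small part (7).** Write $\mu^{*\ell}*b_\infty^{*J}=\theta\,\omega$, where $\theta=(1-\alpha)^J\le e^{-cn}$ and $\omega$ is a probability density. Thus $r(x)=\theta n^{d/2}\omega(x\sqrt n)$.

The density $\omega$ is that of a sum of at most $n$ independent vectors, each with law $\mu$ or $b_\infty/(1-\alpha)$. These two fixed laws have finite $s$th moments. Minkowski's inequality therefore gives
$$\int(1+|x|^s)\,r\le C\theta n^{s/2}.$$

Since $\ell\ge n_0$, $\omega$ is the convolution of $p$ with a probability measure. By Jensen's inequality, rescaling, and $\varphi\le1$,
$$\int\Psi(\omega)\le\int\Psi(p)\le\int p_{n_0}\log\Big(1+\frac{p_{n_0}}\varphi\Big)\le D(Z_{n_0})+1.$$
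The last step uses $y\log(1+y)\le y\log y+1$. Hence
$$\int r\log(1+r)\le\theta\Big(\frac d2\log n+D(Z_{n_0})+1\Big).$$
This proves (7).

**Step 4: removing the truncation, and (6).** The function $\rho=p_n-f_{\sqrt n}-r_{\sqrt n}$ is the density of the measure
$$\mathbb P\big(Z_n\in\cdot\,,\ \max_{j\le n}|X_j|>\sqrt n\big).$$
Put $V_n=\mathbb E(1+|Z_n|^s)$, which is finite for each $n$. We have $|Z_n|\le|Z_{n-1}|+|X_n|/\sqrt n$. The union bound and independence give
$$\int(1+|x|^s)\,\rho\le n\,\mathbb E\big[(1+|Z_n|^s)\mathbf 1_{\{|X_n|>\sqrt n\}}\big]\le CV_{n-1}\,n\,\mathbb E\big[|Y|^s\mathbf 1_{\{|Y|>1\}}\big]\le C\eta V_{n-1}. \tag{12}$$

Integrate $p_n=f_{\sqrt n}+r_{\sqrt n}+\rho$ against $1+|x|^s$. By (11), (7) and (12),
$$V_n\le C+C\eta V_{n-1}\le C+\tfrac12V_{n-1}$$
for all large $n$. So $(V_n)$ is bounded, and (12) is $O(\eta)$. Finally,
$$|w|=\big|(f_{\sqrt n}-\varphi_m)+\rho-(r-r_{\sqrt n})\big|\le|f_{\sqrt n}-\varphi_m|+\rho+r.$$
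Now (6) follows from (11), (12) and (7). This completes the proof of Proposition 2, and hence of Theorem 1. ∎

## 5. Supplement: the lower bound

For $2<s<4$ and $\delta>1$, [6, Theorem 1.3] gives a real random variable $X$ with $\mathbb E|X|^s<\infty$ and $D(Z_1)<\infty$ such that
$$D(Z_n)\ge c\,\Delta_n(\log n)^{-\delta}$$
for large $n$. This is not needed for Theorem 1, but it also has a short proof.

Take the symmetric density proportional to $(1+|x|)^{-s-1}(\log(e+|x|))^{-\delta}$, rescaled to have variance one. It is bounded and has a finite $s$th moment, so $D(Z_1)<\infty$. Its tail $\mathbb P(X>x)$ is of order $x^{-s}(\log x)^{-\delta}$. Put
$$x_n=\sqrt{2s\log n},\qquad P=\mathbb P(Z_n>x_n),\qquad Q=\int_{x_n}^\infty\varphi\le n^{-s}.$$

For each $j\le n$, consider the event that $X_j>x_n\sqrt n$, while the other summands have modulus at most $x_n\sqrt n$ and a nonnegative sum. These events are disjoint. By symmetry,
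$$P\ge\frac n2\,\mathbb P(X>x_n\sqrt n)\,\mathbb P(|X|\le x_n\sqrt n)^{n-1}\ge c\,\Delta_n(\log n)^{-1-\delta}.$$
In particular, $P/Q\ge n$. Since $G$ is nonnegative and convex, Jensen's inequality on $(x_n,\infty)$ gives
$$D(Z_n)\ge Q\,G(P/Q-1)\ge P\big(\log(P/Q)-1\big)\ge c\,\Delta_n(\log n)^{-\delta}.\qquad∎$$
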